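# 1D $q$-state mean-field Potts model: first- and second-order phase transitions for every $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $q$-state Potts ring with a nearest-neighbour coupling $J_0$ of either sign and a fully connected coupling $J>0$. Earlier studies concern $q=3$ and rely in part on numerical minimization. We determine the ordering transition rigorously for every $q\ge3$ and every $J_0$. A sum rule shows that in any stable or metastable state the colour densities take at most two values. There is a single ordering temperature $T_c$, and we find the exact range of $J_0$ in which it obeys an elementary equation. The transition is first order with exactly two exceptions: a known critical point for $q=3$, and a new point with tricritical exponents for $q=4$. For strongly negative $J_0$, the number of colours favoured just below $T_c$ is 2, 3, 2 and 1 for $q=3$, $4$, $5$ and $q\ge6$, respectively. For every $q$, both $T_c$ and the latent heat have positive limits as $J_0\to-\infty$. For $q=5$ these are $J/(12\log2)$ and $J/60$.

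*Keywords:* Exact results; Potts model; Phase transitions; Competing interactions

## 1. Introduction

Mean-field theory turns a many-body problem into the minimization of a function of a few variables. When the order parameter has several components, one must still find the direction in which the symmetry breaks. For the traditional mean-field Potts model the answer is classical [1,2]: one colour is favoured, the others remain equivalent, and for $q\ge3$ the transition is first order.

A model stays mean-field when a short-range term is added to the fully connected one [3,4], but its phase diagram can change considerably. The standard example is the Ising chain of Nagle and Kardar [3,5,6], where an antiferromagnetic short-range coupling produces tricritical and triple points.

Ostilli and Mukhamedov [7] studied the three-state Potts version by solving the self-consistent equations numerically. They found a first-order transition whose temperature and latent heat stay finite as $J_0\to-\infty$, and a hidden second-order transition on an unstable branch.

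The most complete study we know is that of Campa, Hovhannisyan, Ruffo and Trombettoni [8], also for $q=3$. They observed that two of the three densities coincide at all the parameter values they tried, and gave an a posteriori justification of this fact. From the resulting one-variable problem they obtained a phase diagram with two triple points and an isolated critical point. They also derived one first-order line analytically, from a reflection symmetry, and obtained the limit of $T_c$ as $J_0\to-\infty$.

In this paper we treat all $q\ge3$, with no ansatz and no numerical minimization. We first classify the possible patterns of symmetry breaking (Theorem 1). We then determine the whole boundary of the disordered phase, the order of the transition along it, and the phase that lies below it (Theorem 2). For $q=3$ this proves the boundary found in [8]. For larger $q$ the three-state scenario does not persist. At $q=4$ a three-colour phase and a tricritical point appear. At $q\ge6$ a single colour is favoured at the transition, however strong the antiferromagnetic coupling is.

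## 2. Generalized mean-field Potts models

Let $\sigma_i\in\{1,\dots,q\}$, with $q\ge3$ and $\sigma_{N+1}=\sigma_1$, and let

$$H=-J_0\sum_{i=1}^N\delta(\sigma_i,\sigma_{i+1})-\frac JN\sum_{i<j}\delta(\sigma_i,\sigma_j),\qquad J>0.\tag{1}$$

With $\beta=1/T$ we write

$$b=\beta J,\qquad K=\beta J_0,\qquad w=e^K,\qquad v=w-1.\tag{2}$$

The order parameter is the vector $x$ of the colour densities. The symmetric state is $x^0=(1/q,\dots,1/q)$.

The pure model is the chain with $J=0$ in a dimensionless field $h\in\mathbb R^q$. Its transfer matrix has entries $e^{h_\sigma}(1+v\delta_{\sigma\sigma'})$. The logarithm $\Lambda(h)$ of the largest eigenvalue is analytic and convex. The Gärtner–Ellis theorem and Varadhan's lemma [9] therefore give the free energy per spin as

$$\beta f=\min_x\Phi(x),\qquad\Phi(x)=I(x)-\frac b2|x|^2,\qquad I(x)=\sup_h\,[h\cdot x-\Lambda(h)].\tag{3}$$

As $N\to\infty$ the densities concentrate on the minimizers of $\Phi$, which we call *equilibrium states*.

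Insert $-\frac b2|x|^2=\min_h[\,|h|^2/2b-h\cdot x\,]$ in Eq. (3) and exchange the minima. This gives

$$\beta f=\min_h\mathcal L(h),\qquad\mathcal L(h)=\frac{|h|^2}{2b}-\Lambda(h),\tag{4}$$

and the minimizers correspond through $h=bx$. The function $\mathcal L$ is the Landau free energy of [7].

We call $x$ *locally stable* if $bx$ is a stationary point of $\mathcal L$ with positive semidefinite Hessian. This covers both equilibrium and metastable states. A *$k$-colour state* is one in which $k$ densities share one value and the other $q-k$ share a smaller value.

## 3. The $q$-state 1D case

### 3.1 The pure model

We work with the leading eigenvector, which avoids the characteristic polynomial. Define

$$\xi(p)=\log\frac p{1+vp},\qquad u(p)=p(1+vp),\qquad g(p)=p(1+vp)(1+2vp),\tag{5}$$

so that $dp/d\xi=u$ and $du/d\xi=g$. Let $(p_\sigma)$ be the positive eigenvector, normalized by $\sum_\sigma p_\sigma=1$. The eigenvalue equation reads

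$$h_\sigma-\Lambda=\xi(p_\sigma).\tag{6}$$

Put $S=\sum_\sigma u(p_\sigma)$. Differentiating $\sum_\sigma p_\sigma=1$ once and twice along a direction $\eta$ gives

$$x_\sigma=\frac{\partial\Lambda}{\partial h_\sigma}=\frac{u(p_\sigma)}S,\qquad\Lambda''(\eta,\eta)=\frac1S\sum_\sigma g(p_\sigma)(\eta_\sigma-x\cdot\eta)^2.\tag{7}$$

### 3.2 The mean-field model

At a stationary point of $\mathcal L$ we have $h=bx$. By Eq. (6), the $p_\sigma$ are then ordered as the $x_\sigma$. With $B=b/S>0$, all of them solve the same scalar equation,

$$\xi(p)+\Lambda=Bu(p).\tag{8}$$

By Eq. (7), local stability requires

$$\sum_\sigma[1-Bg(p_\sigma)]\,\eta_\sigma^2\ge0\qquad\text{whenever}\qquad\sum_\sigma u(p_\sigma)\eta_\sigma=0.\tag{9}$$

In particular, a value $p$ shared by two colours must satisfy $Bg(p)\le1$. Equation (7) also shows that $x^0$ is a nondegenerate local minimum exactly when

$$b<b_{\rm sp}=\frac{q^2}{q+2v}.\tag{10}$$

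The hidden second-order transition of [7] occurs at $b=b_{\rm sp}$.

**Theorem 1.** *Every locally stable state other than $x^0$ is a $k$-colour state. If $J_0\ge0$, then $k=1$. If $q\ne4$, then $k\le2$.*

**Proof for $J_0\ge0$.** The classical argument for $J_0=0$ extends to this case. Two solutions $p'<p''$ of Eq. (8) satisfy

$$\int_{p'}^{p''}\frac{1-Bg(p)}{u(p)}\,dp=0.$$

Since $g$ is increasing, $Bg(p')<1<Bg(p'')$. Hence there cannot be three distinct values, and the larger of two values cannot be shared.

**Proof for $J_0<0$.** Now Eq. (8) can have three solutions. Put $t_\sigma=|v|p_\sigma$, so that $\sum_\sigma t_\sigma<1$. After absorbing constants in $B$ and $\Lambda$, Eqs. (8) and (9) hold for the $t_\sigma$ with

$$\xi=\log\frac t{1-t},\qquad u=t(1-t),\qquad g=t(1-t)(1-2t).$$

*Step 1: three distinct values are unstable.* Suppose that $t_1<t_2<t_3$ occur. They are zeros of $G=\xi+\Lambda-Bu$, which is analytic in the plane $\Omega$ cut along $(-\infty,0]$ and $[1,\infty)$.

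We have $\xi(t)=\int_0^\infty[(s+1-t)^{-1}-(s+t)^{-1}]\,ds$. Taking the third divided difference of $G$ at $t,t_1,t_2,t_3$ removes the polynomial part and gives

$$G(t)=R(t)\prod_{i=1}^3(t-t_i),\qquad R(t)=\int_0^\infty\left[\frac1{(s+t)\prod_i(s+t_i)}+\frac1{(s+1-t)\prod_i(s+1-t_i)}\right]ds.\tag{11}$$

On $(0,1)$ we have $R>0$. Off the real axis, $\operatorname{Im}[tR(t)]$ has the sign of $\operatorname{Im}t$, because this is true of $t/(s+t)$ and of $t/(s+1-t)$. Thus the $t_i$ are the only zeros of $G$ in $\Omega$, and they are simple. The residues of $u/G$,

$$\gamma_i=\frac{u(t_i)}{G'(t_i)}=\frac{u(t_i)^2}{1-Bg(t_i)},$$

have signs $+,-,+$.

Now integrate $u/G$ along the boundary of $\Omega$. At infinity $u/G=-1/B+O(|t|^{-2})$, so a large circle contributes nothing in the limit. The same holds for small circles around $0$ and $1$. On both cuts $\operatorname{Im}G(s\pm i0)=\pm\pi$. The residue theorem gives the sum rule

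$$\gamma_1+\gamma_2+\gamma_3=\int_{\mathbb R\setminus[0,1]}\frac{s(s-1)}{|G(s+i0)|^2}\,ds>0.\tag{12}$$

Choose one colour for each $t_i$. Let $u(t_i)\eta_i$ equal $\gamma_1$, $-(\gamma_1+\gamma_3)$ and $\gamma_3$, respectively, and let the other components of $\eta$ vanish. The constraint in Eq. (9) holds, and the quadratic form equals

$$\frac{(\gamma_1+\gamma_3)(\gamma_1+\gamma_2+\gamma_3)}{\gamma_2}<0.$$

So a locally stable state has at most two values, $t_-<t_+$. This completes the proof for $q=3$ and $q=4$.

*Step 2: $k\ge3$ is unstable when $q\ge5$.* In this case $3t_++2t_-<1$. Define

$$\varphi(t)=g(t_+)[\xi(t_+)-\xi(t)]-[u(t_+)-u(t)]=\int_t^{t_+}\frac{g(t_+)-g(s)}{u(s)}\,ds.$$

By Eq. (8), $\varphi(t_-)=[Bg(t_+)-1][u(t_+)-u(t_-)]$. It therefore suffices to show that $\varphi(t_-)>0$.

On $(0,1/3)$ the function $g$ increases up to $(3-\sqrt3)/6>1/5$ and then decreases. The claim is thus immediate if $t_+\le1/5$.

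Otherwise write $t_+=\mu+d$, with $\mu=(1-d)/5$ and $0<d<1/6$. Then $t_-<\mu-d$. As $s$ decreases from $t_+$, the integrand changes sign at most once, from negative to positive. So it is enough to prove $\varphi(\mu-d)>0$. The series of $\operatorname{artanh}$ gives

$$\xi(\mu+d)-\xi(\mu-d)\ge2d\left[\frac1{u(\mu)}+\frac{d^2}{3\mu^3}\right].$$

Hence

$$\frac{u(\mu)}{2d}\,\varphi(\mu-d)\ge g(\mu+d)\left[1+\frac{d^2(1-\mu)}{3\mu^2}\right]-g(\mu)=\frac{d\,(3-36d+235d^2-574d^3-128d^4)}{75(1-d)}.$$

For $d<1/6$ the quartic exceeds $3-36d+135d^2$, which has no real zero. ∎

### 3.3 Reduction to one order parameter

Let $\ell_k$ be the segment on which $k$ colours have density $(1+m)/2k$ and the others have density $(1-m)/2(q-k)$, with $-1\le m\le1$. It passes through $x^0$ at $m_k=-(q-2k)/q$, and

$$|x-x^0|^2=\frac{q\,(m-m_k)^2}{4k(q-k)}.$$

Points with $m>m_k$ are $k$-colour states, and points with $m<m_k$ are $(q-k)$-colour states. By Theorem 1, every equilibrium state lies on $\ell_1$ or $\ell_2$, up to a permutation. For $q=3$ we need only $\ell_1$.

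By convexity and symmetry, on $\ell_k$ the supremum in Eq. (3) can be restricted to fields equal to $y$ on the $k$ colours and to $-y$ on the rest. The transfer matrix then reduces to the $2\times2$ matrix of an Ising chain:

$$e^\Lambda=\sqrt{(k+v)(q-k+v)}\left[\cosh(y-\rho_k)+\sqrt{\sinh^2(y-\rho_k)+1/\epsilon_k}\right],$$

where

$$\rho_k=\frac12\log\frac{q-k+v}{k+v},\qquad\epsilon_k=\frac{(k+v)(q-k+v)}{k(q-k)}=1+\frac{v(q+v)}{k(q-k)}.\tag{13}$$

Each segment thus carries a Nagle–Kardar model in a field. Inverting $m=d\Lambda/dy$ gives

$$I'(m)=\rho_k+\operatorname{arsinh}\frac m{\sqrt{\epsilon_k(1-m^2)}},\qquad I''(m)=\frac1{(1-m^2)\sqrt Y},\qquad Y=m^2+\epsilon_k(1-m^2).\tag{14}$$

At $m=m_k$ the variable $Y$ takes the value $Y_0=(1+2v/q)^2$, which does not depend on $k$. Moreover,

$$\frac{d\,(I'')^{-2}}{d(m^2)}=(1-m^2)(1-3Y).\tag{15}$$

So $I''$ increases with $|m|$ if $\epsilon_k\ge1/3$. Otherwise it decreases until $Y=1/3$ and then increases.

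For a given endpoint $m$, define the average

$$\langle A\rangle=\int_0^12(1-s)\,A\big(m_k+s(m-m_k)\big)\,ds.$$

Since $I'(m_k)=0$, Taylor's formula gives

$$\Phi(x)-\Phi(x^0)=\tfrac12\,[Q_k(m)-b]\,|x-x^0|^2,\qquad Q_k(m)=\frac{4k(q-k)}q\langle I''\rangle.\tag{16}$$

Note that $Q_k(m_k)=b_{\rm sp}$. From Eqs. (13) and (14),

$$\partial_wQ_k=-2\sqrt{Y_0}\,\langle Y^{-3/2}\rangle<0.\tag{17}$$

For $w<1$, the identity $1-Y=(1-\epsilon_k)(1-m^2)$ gives

$$Q_k=q(1-Y_0)\,\langle F(Y)\rangle,\qquad F(Y)=\frac1{\sqrt Y\,(1-Y)}.\tag{18}$$

The function $F$ is strictly convex, and it increases on $[1/3,1)$. Equation (18) lets us compare different segments, because $k$ enters only through the distribution of $Y$. We shall use the following property of that distribution.

**(P)** Let $w<1$, $k=1$ and $m_1<m\le0$. At the running point $m'$, the density of $Y$ is proportional to $\max\{0,1-|m|/|m'|\}$. It is therefore nondecreasing on $(\epsilon_1,Y_0)$.

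Now set

$$b_k(w)=\min_mQ_k(m),\qquad b_c=\min(b_1,b_2),\tag{19}$$

with $b_c=b_1$ for $q=3$. By Theorem 1 and Eq. (16), $x^0$ is the only equilibrium state for $b<b_c$, and it is not an equilibrium state for $b>b_c$.

Both $Q_k$ and $\partial_wQ_k$ are continuous on $[-1,1]\times(0,\infty)$. By Danskin's theorem [10], the minima in Eq. (19) are then continuous in $w$ and have one-sided derivatives, each equal to $\partial_wQ_k$ at some minimizer. In particular, $b_c$ is strictly decreasing.

For $2k<q$ the mirror point $-m_k$ plays a special role, as noticed in [8] for $q=3$. Since $I(m)-\rho_km$ is even,

$$\hat b_k:=Q_k(-m_k)=\frac{2k(q-k)}{q-2k}\log\frac{q-k+v}{k+v},\qquad\frac{d\hat b_k}{dw}=-\frac2{\epsilon_k}.\tag{20}$$

**Lemma.** *Let $2k<q$.*

*(a) If $\hat b_k<Q_k(0)$, the only minimizer of $Q_k$ is $-m_k$. This is the case whenever $\epsilon_k\ge1/3$.*

*(b) If $\hat b_k=Q_k(0)$, the minimizers are $-m_k$ and $0$.*

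*(c) If $\hat b_k>Q_k(0)$, the minimizer is unique and negative.*

*(d) For every minimizer $m^*$, the difference $m^*-m_k$ has the sign of $Y_0-1/3$.*

**Proof.** Along $\ell_k$,

$$\Phi(m)=(\text{even function of }m)+\frac{q-2k}{4k(q-k)}\,(\hat b_k-b)\,m.\tag{21}$$

We count zeros with multiplicity. By Eq. (15), $\Phi''$ has at most two zeros in each of $(-1,0)$ and $(0,1)$. Also, $\Phi'\to\pm\infty$ as $m\to\pm1$.

For (a) and (b), take $b=\hat b_k$. Then $\Phi'(0)=0$, so $\Phi'$ has at most two zeros in $(0,1)$, and one of them is $|m_k|$. If $\Phi(|m_k|)\le\Phi(0)$, then $\Phi'$ is negative somewhere in $(0,|m_k|)$. Hence $|m_k|$ is a simple zero and the only local minimum in $(0,1)$. This gives the stated minimizers. If $\epsilon_k\ge1/3$, then $\Phi'$ is strictly convex on $[0,1)$, hence negative on $(0,|m_k|)$, and (a) applies.

For (c), take $b=b_k<\hat b_k$. By Eq. (21), all global minima of $\Phi$ are negative, and $m_k$ is one of them. The minimizers of $Q_k$ are the other global minima, together with $m_k$ if it is degenerate. Since $\Phi'$ has at most three negative zeros, there is exactly one minimizer.

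For (d), use Eq. (15). If $Y_0>1/3$, then $Q_k'(m_k)<0$ and $Q_k>Q_k(m_k)$ on $[-1,m_k)$. If $Y_0=1/3$, then $I''$ attains its minimum only at $\pm m_k$, so $m^*=m_k$. If $Y_0<1/3$, then $Q_k'(m_k)>0$ and $Q_k>Q_k(m_k)$ on $(m_k,-m_k]$, while by (a)–(c) no minimizer exceeds $-m_k$. ∎

## 4. Analysis and physical interpretation of the self-consistent equations

Two values of $J_0$ are distinguished. The first comes from the condition $Y_0=1/3$, which has a solution $w_*>0$ only for $q=3$ and $q=4$:

$$w_*=1-\frac q2\left(1-\frac1{\sqrt3}\right),\qquad J_*=\frac{J\log w_*}{\sqrt3\,q}.\tag{22}$$

Thus $J_*\approx-0.1934\,J$ for $q=3$ and $J_*\approx-0.2694\,J$ for $q=4$.

For the second, put $n=\sqrt{q-1}$ and

$$D(\rho)=\log\frac{ne^\rho+1}{e^\rho+n}-\frac{q-2}{2q}\,\rho,\qquad D'(\rho)=\frac{q-2}{q+2n\cosh\rho}-\frac{q-2}{2q}.\tag{23}$$

On $[0,\infty)$ the function $D$ is strictly concave, with $D(0)=0$, $D'(0)>0$ and $D(\infty)=-\infty$. It therefore has a unique positive zero $\rho_{\rm tr}$. Define

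$$w_{\rm tr}=\frac{q-2}{e^{2\rho_{\rm tr}}-1},\qquad J_{\rm tr}=\frac{(q-2)\,J\log w_{\rm tr}}{4(q-1)\rho_{\rm tr}}.\tag{24}$$

**Theorem 2.** *For every $q\ge3$ and every real $J_0$ there is a temperature $T_c$ such that $x^0$ is the only equilibrium state for $T>T_c$ and is not an equilibrium state for $T<T_c$. It is continuous and strictly increasing in $J_0$.*

*(i) The transition is first order, with positive latent heat, unless $q\in\{3,4\}$ and $J_0=J_*$. In these two cases it is continuous and $T_c=J/(\sqrt3\,q)$. There $|x-x^0|$ vanishes as $(T_c-T)^{1/2}$ for $q=3$ and as $(T_c-T)^{1/4}$ for $q=4$.*

*(ii) Just below $T_c$ the equilibrium states are $k$-colour states, with $k$ as in the table. For $q=5$ the threshold $J_5$ is smaller than $J_{\rm tr}$.*

| | $k=1$ | $k=2$ | $k=3$ |
|---|---|---|---|
| $q=3$ | $J_0>J_*$ | $J_0<J_*$ | |
| $q=4$ | $J_0>J_*$ | $J_0=J_*$ | $J_0<J_*$ |
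| $q=5$ | $J_0>J_5$ | $J_0<J_5$ | |
| $q\ge6$ | all $J_0$ | | |

*(iii) We have $J_{\rm tr}<0$, and the equation*

$$\beta_cJ=\frac{2(q-1)}{q-2}\log\left[1+(q-2)e^{-\beta_cJ_0}\right]\tag{25}$$

*holds if and only if $J_0\ge J_{\rm tr}$. For $J_0>J_{\rm tr}$ the largest density jumps from $1/q$ to $1-1/q$. At $J_0=J_{\rm tr}$, a state with largest density $1/2$ coexists with these two. For $q=5$ and $J_0\le J_5$,*

$$\beta_cJ=12\log\frac{2+e^{\beta_cJ_0}}{1+e^{\beta_cJ_0}}.\tag{26}$$

*(iv) As $J_0\to-\infty$, $\beta_cJ$ tends to $12\log2$ if $q=5$. For $q\neq5$ it tends to the minimum over $0\le z\le1/2$ of*

$$Q^0(z)=\frac{2q(q-1)}{(qz-1)^2}\left[z\log z+(1-2z)\log\frac{1-2z}{q-2}-(1-z)\log\frac{1-z}{q-1}\right].\tag{27}$$

The proof occupies Secs. 4.1–4.6.

### 4.1 The critical temperature

For $J_0<0$, cooling increases both $b$ and $b_c$, so we must exclude a re-entrant disordered phase. We claim that at every minimizer $m^*$ of $Q_k$,

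$$Q_k-K\,\partial_KQ_k>0.\tag{28}$$

For $K\ge0$ this follows from Eq. (17). For $K<0$ the Lemma leaves three cases.

*Case $k=2$, $q\ge4$.* We have $\partial_K\log Y\le\partial_K\log\epsilon_2\le2w$. Hence $|\partial_KQ_2|\le wQ_2$, and $|K|w<1$.

*Case $k=1$, $m^*=-m_1$.* Since $w+q-2>1$, Eq. (20) gives

$$|K\,\partial_KQ_1|=\frac{2(q-1)|K|}{w+q-2}<\frac{2(q-1)}{q-2}\log\frac{w+q-2}w=Q_1.$$

*Case $k=1$, $m^*\le0$.* We first show that

$$\left\langle Y^{-3/2}-(\epsilon_1Y_0)^{-1/2}\,Y^{-1/2}\right\rangle\le0.$$

For $m^*\le m_1$ this holds pointwise, because $Y\ge Y_0>\epsilon_1$. For $m^*>m_1$, the averaged function has zero integral over $(\epsilon_1,Y_0)$ and changes sign once, from positive to negative. Property (P) then gives the inequality.

Combining it with Eq. (17) and $I''\ge Y^{-1/2}$, we obtain

$$\frac{|K\,\partial_KQ_1|}{Q_1}\le\frac{q\,|K|\sqrt w}{2\sqrt{(q-1)(w+q-2)}}\le\frac3{2\sqrt2}\,|K|\,e^{-|K|/2}\le\frac3{e\sqrt2}<1.\tag{29}$$

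This proves Eq. (28). By Danskin's theorem, $K/b_c(e^K)$ is strictly increasing in $K$. It maps $\mathbb R$ onto $\mathbb R$, because $0<b_c\le b_{\rm sp}<q^2/(q-2)$. So $K/b_c(e^K)=J_0/J$ has a unique solution $K_c$, which is continuous and increasing in $J_0$. For $J_0\neq0$, the condition $b<b_c$ is equivalent to $|K|<|K_c|$. Thus $T_c=J/b_c(e^{K_c})$ has the stated properties, and we may parametrize the transition line by $w$.

If $Y_0\ne1/3$, part (d) of the Lemma gives $b_c\le b_1<b_{\rm sp}$. Then $x^0$ is still a nondegenerate local minimum at $T_c$. As $T\uparrow T_c$, the equilibrium states stay away from $x^0$ and accumulate at the minimizers in Eq. (19), so the transition is first order.

The energy per spin of an equilibrium state is $\partial_\beta\Phi$. By Eq. (16), the latent heat is

$$L=\frac{T_c}2\,|x-x^0|^2\,(Q_k-K\,\partial_KQ_k),\tag{30}$$

which is positive by Eq. (28).

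### 4.2 The one-colour line

By the Lemma, $b_1=\hat b_1$ exactly when $\Phi(0)\ge\Phi(m_1)$ on $\ell_1$ at $b=\hat b_1$. From the eigenvalue in Sec. 3.3,

$$I(0)=-\log(we^{\rho_1}+n),\qquad I(m_1)=-\log(w+n^2),\qquad w=\frac{n^2-1}{e^{2\rho_1}-1}.$$

At $m=0$ we have $\frac12\hat b_1|x-x^0|^2=(q-2)\rho_1/2q$. Substitution gives

$$\Phi(0)-\Phi(m_1)=D(\rho_1).$$

Hence cases (a), (b) and (c) of the Lemma correspond to $w>w_{\rm tr}$, $w=w_{\rm tr}$ and $w<w_{\rm tr}$. At $w=1$ we have $\epsilon_1=1$, so $w_{\rm tr}<1$.

The equation $b=\hat b_1$ is Eq. (25). The claims about it in (iii) will follow once we know that $b_1<b_2$ for $q\ge4$ and $w\ge w_{\rm tr}$. This is shown in Secs. 4.4–4.6.

### 4.3 The case $q=3$

Here $b_c=b_1$, and the first row of the table is part (d) of the Lemma.

At $w=w_*$ we have $b_c=b_{\rm sp}=\sqrt3\,q$, and $x^0$ is the only equilibrium state at $T_c$. The transition is therefore continuous. Put $\tau=T_c-T$ and $\delta=m-m_1$. By Eq. (15), $I''$ has a nondegenerate minimum at $m_1$. Together with Eq. (28), this gives

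$$\Phi(x)-\Phi(x^0)=-c_1\tau\delta^2\,[1+o(1)]+c_2\delta^4\,[1+o(1)]\tag{31}$$

as $\tau,\delta\to0$, with $c_1,c_2>0$. Hence $|\delta|$ is of order $\tau^{1/2}$.

This is the critical point found in [8]. Equation (24) gives $J_{\rm tr}\approx-0.1768\,J$, with $T_c\approx0.2066\,J$. This agrees with the triple point TP2 of [8], whose temperatures are twice ours.

### 4.4 The case $q=4$

Now $m_2=0$ and $\epsilon_2=Y_0$. For $w\ge w_*$, Eq. (15) shows that $m=0$ is the only minimizer of $Q_2$, so $b_2=b_{\rm sp}$. For $w>w_*$, part (d) of the Lemma then gives $b_1<b_2$ and $k=1$.

At $w=w_*$ the symmetric point is the only minimizer on both segments, so the transition is continuous. On $\ell_1$, Eq. (31) holds and the gain in free energy is of order $\tau^2$. On $\ell_2$, at $T_c$, we have $(I'')^{-2}=(1-3m^4+2m^6)/3$. The quartic term of $\Phi$ therefore vanishes:

$$\Phi(x)-\Phi(x^0)=-c_3\tau m^2\,[1+o(1)]+c_4m^6\,[1+o(1)],\qquad c_3,c_4>0.$$

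Here the gain is of order $\tau^{3/2}$, which is larger. Thus $k=2$, and $|m|$ is of order $\tau^{1/4}$. These are the tricritical exponents.

Let finally $w<w_*$. We compare a point $m\ne0$ of $\ell_2$ with the point $-\frac12-d$ of $\ell_1$. In Eq. (18) they correspond to

$$Y(s)=Y_0+(1-Y_0)\,m^2s^2,\qquad\tilde Y(s)=Y_0+\tfrac43(1-Y_0)(s\,d+s^2d^2).$$

For $0<s<1$ we have $\tilde Y<Y$ when $d=0$ and $\tilde Y>Y$ when $d=1/2$. Choose $d\in(0,1/2)$ so that $\langle\tilde Y\rangle=\langle Y\rangle$.

The quadratic $Y-\tilde Y$ vanishes at $s=0$ and changes sign at one point $s_0\in(0,1)$, from negative to positive. Since $F$ is strictly convex and $\tilde Y$ is increasing,

$$\langle F(Y)-F(\tilde Y)\rangle\ge\big\langle[F'(\tilde Y)-F'(\tilde Y(s_0))]\,(Y-\tilde Y)\big\rangle>0.$$

Also $Q_2(0)=b_{\rm sp}>b_1$. Hence $b_1<b_2$. By part (d) of the Lemma, the minimizer on $\ell_1$ lies below $m_1$, so it is a three-colour state.

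### 4.5 The case $q\ge5$

Now $Y_0>1/3$ and $\epsilon_2\ge(q-3)/(2q-4)\ge1/3$ for all $w$. By the Lemma, $b_2=\hat b_2$, and the minimizers on $\ell_k$ are $k$-colour states. It remains to compare $b_1$ with $b_2$.

For $w\ge1$, Theorem 1 forces $b_1<b_2$. For $w<1$, we show that the two curves cross at most once.

Suppose that $b_1=b_2$ at some $w<1$, and let $m^*$ be any minimizer of $Q_1$. We claim that

$$\partial_wQ_1(m^*)<db_2/dw.\tag{32}$$

If $m^*=-m_1$, this follows from Eq. (20), because $\epsilon_1<\epsilon_2$.

Otherwise $m_1<m^*\le0$. Let $\pi_1$ and $\pi_2$ be the densities of $Y$ in the averages that give $b_1$ and $b_2$. By (P), $\pi_1$ is nondecreasing. The second average is uniform in $|m|$, so $\pi_2$ is proportional to $(Y-\epsilon_2)^{-1/2}$ on $(\epsilon_2,Y_0)$. Hence $\pi_1-\pi_2$ is negative on an interval $(\epsilon_2,Y')$ and nonnegative outside it.

Choose $\alpha$ and $\gamma$ so that

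$$E(Y)=F(Y)+\gamma Y^{-3/2}-\alpha$$

vanishes at $\epsilon_2$ and at $Y'$. Since $F$ increases on $[1/3,1)$, we have $\gamma>0$. Then $E$ is strictly convex, so it is negative between its zeros and positive outside. Therefore $\int E\,(\pi_1-\pi_2)\,dY>0$.

By Eq. (18) and $b_1=b_2$, the two averages of $F$ are equal. It follows that $\int Y^{-3/2}(\pi_1-\pi_2)\,dY>0$. By Eq. (17), this is Eq. (32).

So both one-sided derivatives of $b_1-b_2$ are negative at each of its zeros. There is thus at most one zero, with $b_1>b_2$ to its left and $b_1<b_2$ to its right. In Sec. 4.6 we prove that

$$b_1(0^+)>b_2(0^+)\ \text{ for }q=5,\qquad b_1(0^+)<b_2(0^+)\ \text{ for }q\ge6.\tag{33}$$

For $q\ge6$ it follows that $b_1<b_2$ for all $w$. For $q=5$ there is exactly one crossing $w_5$, and we set $J_5=J\log w_5/b_2(w_5)$. For $w\le w_5$ we have $b_c=\hat b_2$, which is Eq. (26).

To see that $w_5<w_{\rm tr}$, take $w=1/4$. There

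$$\hat b_1=\tfrac83\log13<12\log\tfrac95=b_2,\qquad D(\rho_1)=\log\frac{2\sqrt{13}+1}{\sqrt{13}+2}-\frac3{20}\log13\approx-0.003.$$

Hence $w_5<1/4<w_{\rm tr}$.

### 4.6 The limit $J_0\to-\infty$

In this limit $w\to0$ along the transition line. On $\ell_1$, $I''$ increases to $1/[(1-m^2)|m|]$. So $Q_1(m)$ increases to $+\infty$ for $m>0$. For $m\le0$, two integrations show that it increases to $Q^0(z)$, with $z=(1+m)/2$.

For an increasing family of continuous functions on a compact set, the minima converge to the minimum of the limit. Hence $b_1(0^+)=\min Q^0$. Also,

$$b_2(0^+)=\frac{4(q-2)}{q-4}\log(q-3)\qquad(q\ge5).$$

Part (iv) thus follows from Eq. (33), which we now prove.

*The case $q=5$.* In Eq. (18) we have $\sqrt Y=\frac35-s\,d$, with $-\frac25\le d\le\frac35$. Jensen's inequality gives $Q^0\ge16/(5\langle1/F\rangle)$, and

$$\langle1/F\rangle=\frac{48}{125}+\frac{2d}{75}-\frac{3d^2}{10}+\frac{d^3}{10}.$$

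For $d\ge1/10$ the last three terms have a negative sum. For $d\le1/10$ their sum is at most

$$\frac{2d}{75}-\frac{29d^2}{100}\le\frac4{6525}<\frac1{1625}.$$

Thus $\langle1/F\rangle<5/13$, and $b_1(0^+)>8.32>12\log2=8.3177\ldots$

*The case $q\ge6$.* Put $a=q-2$ and take the trial point $z=a/(2a+8)$. Then

$$Q^0(z)=\frac{4(a+1)(a+2)(a+4)}{(a^2-8)^2}\left[a\log\frac{a(a+1)}{a+8}-8\log\frac{a(a+8)}{8(a+1)}\right].$$

The inequality $Q^0(z)<b_2(0^+)$ is equivalent to $\Gamma(a)>0$, where

$$\Gamma(a)=a\log\frac{(a-1)(a+8)}{a(a+1)}+8\log\frac{a(a+8)}{8(a+1)}-\kappa(a)\log(a-1),$$

$$\kappa(a)=a-\frac{a(a^2-8)^2}{(a^2-4)(a+1)(a+4)}.$$

For the first two values of $a$,

$$\Gamma(4)=4\log\tfrac95+8\log\tfrac65-\tfrac{52}{15}\log3>0.001,$$

$$\Gamma(5)=5\log\tfrac{26}{15}+8\log\tfrac{65}{48}-\tfrac{4225}{1134}\log4>0.01.$$

For $a\ge6$ we have $\kappa(a)<15a/(3a+5)$, since this reduces to $a^3-10a^2+20a+80>0$. Let $\bar\Gamma<\Gamma$ be the function obtained by replacing $\kappa$ with this bound. Then

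$$\bar\Gamma(6)=6\log\tfrac53+8\log\tfrac32-\tfrac{90}{23}\log5>0.01,$$

$$\bar\Gamma'(a)=\log\frac{(a-1)(a+8)}{a(a+1)}+\frac{a+8}{a(a+1)}-\frac{12a-5}{(3a+5)(a-1)}-\frac{75\log(a-1)}{(3a+5)^2}.$$

Use $\log r\ge2(r-1)/(r+1)$, valid for $r\ge1$, in the first term, and $\log(a-1)\le(3a+5)/14$ in the last. For $a\ge6$ this gives

$$\begin{aligned}(3a+5)\,\bar\Gamma'(a)&\ge\frac{51}{14}+\frac{26a+40}{a(a+1)}-\frac7{a-1}-\frac{66a-32}{a^2+4a-4}\\&>\frac72+\frac{19}a-\frac{66}{a+4}=\frac{(a-4)(7a-38)}{2a(a+4)}>0.\end{aligned}$$

This proves Eq. (33) and completes the proof of Theorem 2. ∎

### 4.7 Below the critical temperature

For $J_0\ge0$ there is no further transition. Indeed $b>\hat b_1$, so by Eq. (21) the minimum on $\ell_1$ has $m>0$. On $[0,1)$ the function $\Phi'$ is strictly convex, with $\Phi'(0)<0$. Its zero is therefore unique, simple and analytic in $T$.

Now let $J_0<-J/4$, the ground-state threshold noted in [8] for $q=3$. Put $\mu=\max\{0,\,2\max_\sigma x_\sigma-1\}$. At least a fraction $\mu$ of the bonds join equal colours, and $|x|^2\le(1+\mu^2)/2$. So the energy per spin is at least

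$$|J_0|\mu-\frac J2|x|^2\ge|J_0|\mu-\frac J4(1+\mu^2)\ge-\frac J4.$$

Equality throughout holds only at the permutations of $(\frac12,\frac12,0,\dots,0)$, and alternating configurations attain it. Since the entropy per spin is bounded, the equilibrium states approach these points as $T\to0$. By Theorem 1 they are exactly two-colour states at low temperature.

For each $k$, the temperatures at which a $k$-colour state is in equilibrium form a closed subset of $(0,T_c)$. These subsets cover the interval, so if two are nonempty then some two intersect.

Comparing with the table, we conclude that **for $J_0<-J/4$ there is a second discontinuous transition if $q\ge6$, or if $q=4$ and $J_0\ne J_*$**. At that transition, states with different numbers of favoured colours coexist.

## 5. Correlation functions and latent heat

In an equilibrium state, the probability that two neighbours agree is $-\partial_KI$. Let $C$ be this probability minus $|x|^2$, which is the connected correlation function considered in [7]. By Eq. (16),

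$$C=\frac w{w+q-1}-\frac1q-|x-x^0|^2\left(1+\tfrac12\,\partial_KQ_k\right).$$

The first two terms are the paramagnetic value found in [7]. Along the line (25), Eqs. (20) and (30) give the jump of $C$ on ordering and the latent heat:

$$\Delta C=\frac{(q-2)^2}{q(q-1)}\,\frac{1-w}{w+q-2},\qquad L=\frac{(q-2)^2}q\left[\frac J{2(q-1)}+\frac{J_0}{w+q-2}\right],$$

where $w=e^{\beta_cJ_0}$. For $J_0\ne0$ this $L$ differs from the quantity computed in [7]. That computation takes the entropy per spin to be $-\sum_\sigma x_\sigma\log x_\sigma$, which omits the correlations along the ring.

Finally, let $J_0\to-\infty$. The bounds of Sec. 4.1 give $K\,\partial_KQ_k/Q_k\to0$. By Eq. (30), $L$ has the same limit as $\frac J2|x-x^0|^2$. For $q=5$ the ordered state at $T_c$ is

$$x=\left(\tfrac3{10},\tfrac3{10},\tfrac2{15},\tfrac2{15},\tfrac2{15}\right),$$

so $L\to J/60$.

For $q\ne5$, the zero count in part (c) of the Lemma shows that $Q^0$ has a unique minimizer $z^*$. It differs from $1/q$, because $(1-2/q)^2\ne1/3$. The minimizers of $Q_1$ converge to it, and

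$$L\to\frac{J\,(qz^*-1)^2}{2q(q-1)}>0.$$

## 6. Conclusions

The sum rule (12) reduces the Potts ring with a mean-field interaction to at most two explicit one-variable problems, for any number of states. With this reduction we have determined the ordering transition for all $q\ge3$ and all $J_0$.

The saturation of $T_c$ and of the latent heat reported in [7] holds for every $q$. The hidden second-order transition of [7] becomes the true ordering transition at exactly two points: the three-state critical point of [8] and a four-state tricritical point. Four is also the only number of states for which more than two colours can be favoured.

We have not located all the transitions between ordered phases for $J_0<0$. By Theorem 1, they are determined by the minima of Eq. (16) on $\ell_1$ and $\ell_2$.
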